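# A Linear-Time Approximation of the Minimum Generalized Information of a Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the generalized information of a time series, minimized over all locations of the counting grid. For every order $q>0$ it finds the minimum to any prescribed accuracy $\delta$, with high probability. For a series of length $N_p$, embedding dimension $n$ and $q\ge1$, it needs $O(N_p)+(n/\delta)^{O(n)}$ operations. For $0<q<1$ only the second term is larger. Earlier fast algorithms for the generalized information use a fixed grid or search for the location heuristically. Analytic examples show that, under standard hypotheses on the clique problem, the exponent $O(n)$ cannot be reduced to $o(n)$, and that no algorithm of this kind exists for any $q\le0$.

## I. Background

The fractal dimension (FD) of an attractor is often measured by laying a grid over it and counting the data points in each box. With a finite series the boxes cannot be made very small, and the result then depends on where the grid is placed.

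Ashkenazy [1] therefore proposed to use, for each box size, the location at which the generalized information is smallest. His string-sort algorithm evaluates one location in $O(N\log N)$ operations for $N$ points. The minimum was sought by comparing a few locations: 7 for the Lorenz attractor and 20 for the Rössler attractor. For the van der Pol oscillator he reported that this search failed at large box sizes.

Comparing trial locations is still the usual practice [2,3]. Bouda *et al.* [4] use a pattern search instead, which has no guarantee of reaching the global minimum. Dlask and Kukal [5] avoid the grid by estimating a different quantity. Here we show that the global minimum itself can be approximated arbitrarily well in linear time.

The phase space is reconstructed by delays [6]. From a series $x(0),\dots,x(N_p-1)$, a lag $m$ and an embedding dimension $n\ge2$, we form the vectors

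$$y_i=\big(x(i),x(i+m),\dots,x(i+(n-1)m)\big),\qquad 0\le i<N, \tag{1}$$

where $N=N_p-(n-1)m\ge3$.

Section II defines the problem and states the results. Section III describes the algorithm and proves its guarantee. Section IV gives three analytic examples, two of which prove the lower bounds. Section V is a summary.

## II. Generalized information and the location of the grid

### A. Generalized information dimension

A grid is specified by its edge $\varepsilon$ and its *location* $s\in[0,1)^n$. The *address* of a vector $y$ is $\lfloor y/\varepsilon+s\rfloor\in\mathbb Z^n$, with the integer part taken in each coordinate. Let $p_z(s)$ be the fraction of the vectors (1) with address $z$. The generalized information is

$$I_q(\varepsilon,s)=\frac{\ln F(s)}{1-q},\qquad F(s)=\sum_{z:\,p_z(s)>0}p_z(s)^q, \tag{2}$$

with $I_1=-\sum_z p_z\ln p_z$. Following [1], we want

$$\tilde I_q(\varepsilon)=\min_s I_q(\varepsilon,s). \tag{3}$$

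An *optimal* location thus maximizes $F$ if $q>1$ and minimizes it if $q<1$. The FD of order $q$ is estimated by the slope of $\tilde I_q$ against $\ln(1/\varepsilon)$.

We need one elementary comparison. Let $q\ge0$, and take two partitions of the vectors such that every class of either one meets at most $j$ classes of the other. Then their informations satisfy

$$|I_q-I_q'|\le\ln j. \tag{4}$$

Indeed, cutting a mass $p$ into at most $j$ parts gives a sum of $q$-th powers between $p^q$ and $j^{1-q}p^q$. The information of the common refinement therefore lies both in $[I_q,I_q+\ln j]$ and in $[I_q',I_q'+\ln j]$. The case $q=1$ follows by continuity.

By (4), an arbitrary location misses the minimum by at most $n\ln2$. This does not affect the limit $\varepsilon\to0$. For a slope measured between edges $\varepsilon_1<\varepsilon_2$, however, the resulting error bound is $n\ln2/\ln(\varepsilon_2/\varepsilon_1)$. It exceeds $n/8$ over the whole range $\varepsilon_2/\varepsilon_1\le255$ allowed in [1]. Knowing (3) to accuracy $\delta$ reduces the bound to $2\delta/\ln(\varepsilon_2/\varepsilon_1)$.

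### B. The cost of the minimum

We count an arithmetic operation, power, logarithm, integer part or random draw as one operation. We assume $(x_{\max}-x_{\min})/\varepsilon\le N_p^2$; any fixed power would do. Nothing else is assumed about the series.

**Theorem 1.** *Fix $q>0$. There are a constant $C=C(q)$ and a randomized algorithm with the following property. Given the series, $m$, $n$, $\varepsilon$ and $0<\delta\le1$, it returns a location $\hat s$ and a number $\hat I$ such that, with probability at least $1-N^{-n}$,*

$$I_q(\varepsilon,\hat s)\le\tilde I_q(\varepsilon)+\delta,\qquad|\hat I-\tilde I_q(\varepsilon)|\le\delta. \tag{5}$$

*It uses $O(N_p)+T$ operations, where*

$$T=(n/\delta)^{Cn}\quad(q\ge1),\qquad T=(n^{\ln n}/\delta)^{Cn}\quad(0<q<1). \tag{6}$$

*The constant in $O(N_p)$ does not depend on $n$, $m$ or $\delta$.*

*Moreover, after $O(N_p)$ operations spent on one edge $\varepsilon_0$, each $\varepsilon\in[\varepsilon_0/2,\varepsilon_0]$ costs only $T\ln^2N$ operations if $q\ne1$, and $(n\ln N/\delta)^{Cn}$ if $q=1$.*

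The lower bounds are reductions from the *clique problem*. Its input is a graph with $\nu\ge2$ classes of $K\ge2$ vertices each. It asks whether one vertex can be selected from each class so that the selected vertices are pairwise adjacent. Below, $f$ and $g$ stand for computable functions.

**Theorem 2.** *Fix $q$, and let $m=1$ and $\varepsilon=1$.*

*(a) If $q>0$, the clique problem reduces in polynomial time to finding $\tilde I_q$ to accuracy $\delta=c_q/N$, where $c_q>0$ is a constant, for a series with $n=\nu$ and $N_p\le2\nu^3K^2$.*

*(b) If $q\le0$, then for every fixed $\delta>0$, however large, it reduces in time $g(\nu)K^{O(1)}$ to finding $\tilde I_q$ to accuracy $\delta$, for a series with $n=O(\nu)$ and $N_p\le g(\nu)K^2$.*

Theorem 2 is unconditional. Its consequences under three usual hypotheses follow by substitution. For randomized algorithms, the hypotheses are to be read in their randomized form.

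| Time assumed impossible for the clique problem | Then impossible for $q>0$ | Then impossible for $q\le0$, fixed $\delta$ |
|---|---|---|
| $g(\nu)K^{O(1)}$, that is, FPT $\ne$ W[1] [7] | $f(n)(N/\delta)^{O(1)}$ | $f(n)N^{O(1)}$ |
| $g(\nu)K^{o(\nu)}$ [7,9] | $f(n)(N/\delta)^{o(n)}$ | $f(n)N^{o(n)}$ |
| $\nu^{o(\nu)}$ when $K=\nu$ [8] | $(n/\delta)^{o(n)}N^{O(1)}$ | |

In this sense $q>0$ is exactly the range in which Theorem 1 can hold, and for $q\ge1$ the exponent in (6) is optimal up to a constant factor. We do not use the Exponential Time Hypothesis, a refutation of which has been announced [9].

## III. Algorithm

### A. Background

For a fixed grid, box counting by sorting takes $O(N\log N)$ operations [1,10]. Molteno [11] obtains $O(N)$ for successively halved boxes. These bounds do not cover the minimization (3).

As one coordinate of $s$ runs over $[0,1)$, each vector changes its address at most once. The locations therefore fall into at most $(N+1)^n$ classes with identical addresses, and exhaustive search takes $N^{n+O(1)}$ operations for fixed $n$.

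The closest rigorous results come from computational geometry. Bose *et al.* [12] minimize the number of occupied boxes, which is the case $q=0$, in nearly linear time in the plane. In higher dimensions that case is a depth problem for unions of orthants, treated by Chan [13] with a power of $N$ that grows linearly in $n$. Agarwal *et al.* [14] use bucketing and sampling to place a single planar object so that it covers nearly the most points. We know of no earlier approximation scheme for (3) whose power of $N$ is independent of $n$.

Several of our tools are known. The arrangement of the series as a string is from [1]. Averaging over blocks is the shifting technique of Hochbaum and Maass [15], and the weighted sample is an importance-sampling coreset [16]. Subdivision of a space of translations is used in pattern matching [17], and weighted median cuts appear in [18]. Weighting boxes by $p^q$ is standard in multifractal analysis [19].

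The new ingredient is the function $U$ of eq. (9), together with Lemma 3. They bound the depth of the subdivision independently of the data.

### B. Algorithm

Until Sec. III E we assume $q>0$ and $q\ne1$. Put

$$\kappa=\min(q,1),\qquad\bar q=\max(q,1),\qquad\eta=\min(1,|q-1|)\,\delta/14.$$

**Step 1: sorting.** Choose $\varepsilon_0$ with $\varepsilon_0/2\le\varepsilon\le\varepsilon_0$. The boxes of edge $\varepsilon_0$ at location $0$ are called *reference boxes*. Replace $x(i)$ by the symbol $\lfloor x(i)/\varepsilon_0\rfloor$. For $j=0,\dots,m-1$, write the symbols with indices $j,j+m,j+2m,\dots$ in a row, and join the rows into one string. The reference address of each vector is then a substring of length $n$.

For integer symbols in a polynomial range, all suffixes of a string can be sorted in linear time [20]. The lengths of the common prefixes of neighboring suffixes can also be found in linear time [21]. Cut the sorted list wherever this length is less than $n$, and discard the starting positions that do not begin a vector.

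This lists the occupied reference boxes in lexicographic order, each with its vectors. Let $r_v$ be the fraction of vectors in reference box $v$, and store the partial sums of $R=\sum_v r_v^q$. The whole step takes $O(N_p)$ operations.

**Step 2: sampling.** Set

$$L=\lceil2n/\eta\rceil,\quad\Xi=(3L)^{(q+1)n},\quad M=\big\lceil(\bar q\,\Xi^2/\eta)^{2/\kappa}\big\rceil,\quad J=\big\lceil2n\,\Xi^4\eta^{-2}\ln N\big\rceil. \tag{7}$$

For $u\in\mathbb Z^n$, *block* $u$ consists of the reference boxes $u+\{0,\dots,L-1\}^n$. Let $\mu_u$ and $R_u$ be the sums of $r_v$ and of $r_v^q$ over this block. Carry out the following experiment $J$ times independently.

1. Draw $v$ with probability $r_v^q/R$, and draw $u$ uniformly among the $L^n$ blocks containing $v$.
2. Draw $M$ vectors uniformly, with replacement, from block $u$.
3. Give each of them the weight $(\mu_u/M)\,[R/(JR_u)]^{1/q}$.

Divide all sampled vectors by $\varepsilon$. Translate the $J$ samples by integer vectors, far enough apart that different samples never share a unit box. The result is a set $Y$ of $JM$ points with weights $w_y$.

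Let $c_z(s)$ be the total weight of the points of $Y$ with address $\lfloor y+s\rfloor=z$, and put $F_Y(s)=\sum_zc_z(s)^q$.

**Step 3: locating the grid.** Write $y_k$ for the $k$-th coordinate of $y\in Y$, and define its *threshold* $\theta_k(y)=1+\lfloor y_k\rfloor-y_k$. The $k$-th coordinate of the address is $\lfloor y_k\rfloor$ if $s_k<\theta_k(y)$, and $\lfloor y_k\rfloor+1$ otherwise.

A *region* is a nonempty set of locations $B=\prod_k[a_k,b_k)$. A point $y$ is *undecided in direction $k$* if $a_k<\theta_k(y)<b_k$. Let $h(y)$ be the number of its undecided directions. As $s$ ranges over $B$, the address of $y$ ranges over a set $Z(y)$ of $2^{h(y)}$ boxes. For $\lambda>0$ define

$$W_z(\lambda)=\sum_{y:\,z\in Z(y)}w_y\lambda^{h(y)},\qquad U(B,\lambda)=\sum_zW_z(\lambda)^q, \tag{8}$$

and abbreviate

$$W_z=W_z(2),\qquad U(B)=U(B,2). \tag{9}$$

Thus a point is counted in every box it may enter, and its weight is doubled once for each undecided direction.

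On the pairs $(y,z)$ with $z\in Z(y)$, define the probability distribution

$$P(y,z)=\frac{W_z^q}{U(B)}\cdot\frac{w_y2^{h(y)}}{W_z}. \tag{10}$$

Let $t_k$ be the probability under (10) that $y$ is undecided in direction $k$. Then $t=\sum_kt_k$ is the mean of $h$.

To *split* $B$, take a direction $k$ with the largest $t_k$. Among the thresholds of the points undecided in that direction, take a median $\theta$ with respect to (10). Cut $[a_k,b_k)$ into $[a_k,\theta)$ and $[\theta,b_k)$.

Put $\tau=\eta/\bar q$. Let $A=2q$ if $q>1$ and $A=4+\ln2n$ if $q<1$, and set

$$d=\Big\lceil\frac{4An}{\kappa}\ln(An)\Big\rceil+\Big\lceil\frac{8\bar qn}{\kappa}\ln\frac1\tau\Big\rceil+\Big\lceil\frac{4n}{\kappa}\Big\rceil. \tag{11}$$

Starting from $[0,1)^n$, split recursively every region that has $t>\tau$ and depth less than $d$. Evaluate $F_Y$ at the corner $(a_1,\dots,a_n)$ of each region met. Return the best of these corners as $\hat s$, together with $\hat I=\ln F_Y(\hat s)/(1-q)$.

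### C. Accuracy of the sample

**Lemma 1.** *With probability at least $1-N^{-n}$, the bound $|F_Y(s)-F(s)|\le3\eta F(s)$ holds for all locations $s$ at once.*

*Proof.* Fix $s$. Every $\varepsilon$-box lies in a $2\times\dots\times2$ group of reference boxes. Every reference box meets at most $3^n$ of the $\varepsilon$-boxes, so a block meets at most $(3L)^n$ of them. From (4), and from $\mu_u\le L^n\max r_v$ with the maximum taken over the block, we get

$$R\le3^{n|q-1|}F(s)\le\Xi F(s),\qquad(3L)^n\mu_u^q\le\Xi R_u. \tag{12}$$

Let $F_u$ be the sum in (2) computed from the vectors of block $u$ alone, each keeping its weight $1/N$. An $\varepsilon$-box lies wholly in at least $(L-1)^n$ blocks and meets at most $(L+1)^n$. Hence

$$(L-1)^nF(s)\le\sum_uF_u\le(L+1)^nF(s).$$

Block $u$ is drawn with probability $R_u/(L^nR)$. The mean of $RF_u/R_u$ is therefore $L^{-n}\sum_uF_u$, which is within $\eta F(s)$ of $F(s)$ by the choice of $L$.

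Let $\hat F_u$ be the same sum computed from the $M$ sampled vectors, each with weight $\mu_u/M$. Put $X=R\hat F_u/R_u$. By (12),

$$0\le X\le\Xi^2F(s).$$

Given $u$, the fraction of the sample in any box differs from the corresponding fraction of the block's vectors by at most $M^{-1/2}$ in mean absolute value. Also $|\alpha^q-\beta^q|\le\bar q|\alpha-\beta|^\kappa$ for $\alpha,\beta\in[0,1]$. Jensen's inequality and (12) now give

$$\Big|\mathbb E(X\mid u)-\frac{RF_u}{R_u}\Big|\le\frac R{R_u}(3L)^n\mu_u^q\,\bar qM^{-\kappa/2}\le\bar q\,\Xi^2M^{-\kappa/2}F(s)\le\eta F(s).$$

Thus $|\mathbb EX-F(s)|\le2\eta F(s)$.

By the choice of weights, $F_Y(s)$ is the average of $J$ independent copies of $X$. By Hoeffding's inequality [22], it deviates from $\mathbb EX$ by more than $\eta F(s)$ with probability at most $2\exp(-2J\eta^2/\Xi^4)\le2N^{-4n}$. Both $F$ and $F_Y$ are constant on each of the at most $(N+1)^n$ classes of locations. A union bound finishes the proof, since $2(N+1)^nN^{-4n}\le N^{-n}$. ∎

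### D. Number of splits needed

The next lemma shows that a small $t$ makes $F_Y$ nearly constant on the region, while a large $t$ makes a split reduce $U$ substantially. Expectations refer to (10) unless stated otherwise.

**Lemma 2.** *For every $s\in B$,*

$$(1-\bar qt)\,U(B)\le F_Y(s)\le U(B). \tag{13}$$

*If $t>0$ and $B'$ is either part of the split of $B$, then*

$$U(B')\le\Big(1-\frac{\kappa t}{4n}\Big)U(B). \tag{14}$$

*Proof.* Clearly $c_z(s)\le W_z$. Counting only the points with $h=0$ gives $c_z(s)\ge(1-\alpha_z)W_z$, where $\alpha_z=P(h>0\mid z)$. Since $(1-\alpha)^q\ge1-\bar q\alpha$ on $[0,1]$ and $\mathbb E\alpha_z\le t$, we obtain (13).

Suppose the split is in direction $k$ at $\theta$. The undecided points with $\theta_k(y)\ge\theta$ become decided in the lower part, and those with $\theta_k(y)\le\theta$ become decided in the upper part. In either case the newly decided points have probability at least $t_k/2$.

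Each term that such a point contributes to a $W_z$ is halved or removed, and no other term changes. So $W_z$ becomes $(1-\beta_z)W_z$, with $0\le\beta_z\le1$ and $\mathbb E\beta_z\ge t_k/4\ge t/(4n)$. Since $(1-\beta)^q\le1-\kappa\beta$ on $[0,1]$, we obtain (14). ∎

Let $s^*$ be an optimal location for $F_Y$. For a region containing $s^*$, define the gap

$$G=\ln U(B)-\ln F_Y(s^*).$$

By (13), $G\ge0$. The central point is that a large gap forces a large $t$.

**Lemma 3.** *We have $G\le At$. If $G\le1$, then also $G\le2\bar qt$.*

*Proof.* Applying Jensen's inequality for the exponential twice, we find for every $\lambda>0$

$$\frac{U(B,\lambda)}{U(B)}=\mathbb E\Big[\Big(\mathbb E\big[(\lambda/2)^h\mid z\big]\Big)^q\Big]\ge(\lambda/2)^{qt}. \tag{15}$$

*Case $q>1$.* Choose a random $s\in B$ with independent coordinates. With probability $1/2$ let $s_k=a_k$. Otherwise let $s_k$ lie just below $b_k$, above all undecided thresholds. The address of $y$ is then uniform on $Z(y)$, so the mean of $c_z(s)$ is $W_z(1/2)$. Since $s^*$ is a maximizer, convexity and (15) give

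$$F_Y(s^*)\ge\mathbb E_sF_Y(s)\ge U(B,1/2)\ge4^{-qt}U(B).$$

Hence $G\le qt\ln4\le2qt$, which proves both claims.

*Case $q<1$.* Suppose that $z\in Z(y)$ and that $y$ has address $z+e$ at $s^*$. Then $e\in\{-1,0,1\}^n$ and $h(y)\ge|e|$, where $|e|$ is the number of nonzero entries. For $\lambda\le1$ it follows that

$$W_z(\lambda)\le\sum_e\lambda^{|e|}c_{z+e}(s^*).$$

The $q$-th power is subadditive, so summing over $z$ gives

$$U(B,\lambda)\le(1+2\lambda^q)^nF_Y(s^*).$$

Taking $\lambda=n^{-1/q}$ and using (15), we get $G\le2+t\ln2n$.

If $t\ge1/2$, this is at most $At$, and $G\le1$ implies $G\le2t$. If $t<1/2$, then (13) gives $G\le-\ln(1-t)\le2t$. ∎

Now follow the regions that contain $s^*$. By (14), each split lowers $G$ by at least $\kappa t/(4n)$. Initially $G\le An$, because $t\le n$. Suppose that $d$ successive splits take place, and divide them into three stages according to the three terms of (11).

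1. In the first stage each split multiplies $G$ by at most $e^{-\kappa/(4An)}$. At its end $G\le1$.
2. In the second stage each split multiplies $G$ by at most $e^{-\kappa/(8\bar qn)}$. At its end $G\le\tau$.
3. In the third stage each split lowers $G$ by more than $\kappa\tau/(4n)$, since only regions with $t>\tau$ are split. At its end $G<0$.

This is impossible. The algorithm therefore meets a region that contains $s^*$ and has $t\le\tau$. By (13), the values of $F_Y$ at $s^*$ and at the corner of this region both lie in $[(1-\eta)U,U]$. The returned corner is at least as good, so

$$|\ln F_Y(\hat s)-\ln F_Y(s^*)|\le-\ln(1-\eta)\le2\eta. \tag{16}$$

### E. Number of operations, and proof of Theorem 1

*Accuracy.* On the event of Lemma 1, $|\ln F_Y(s)-\ln F(s)|\le6\eta$ for every $s$. The same bound then holds between the optimal values of $\ln F_Y$ and $\ln F$. By (16), $\ln F_Y(\hat s)$ is within $8\eta$ of the optimal value of $\ln F$, and $\ln F(\hat s)$ is within $14\eta$ of it. Division by $|q-1|$ gives (5).

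*Cost.* Each experiment of Step 2 looks up $L^n$ reference boxes by binary search, at $O(n\log N)$ operations each, and draws $M$ vectors. By (7), Step 2 takes $(n/\eta)^{O(n)}\ln^2N$ operations, and $|Y|\le(n/\eta)^{O(n)}\ln N$.

Step 3 meets fewer than $2^{d+1}$ regions. Each is processed by sorting at most $2^n|Y|$ pairs, in $2^{O(n)}|Y|\log|Y|$ operations. By (11),

$$d=O\big(n\ln(n/\eta)\big)\quad(q>1),\qquad d=O\big(n\ln^2n+n\ln(1/\eta)\big)\quad(q<1).$$

Steps 2 and 3 together therefore cost at most $T\ln^2N$ for a suitable $C$. Step 1 is shared by all $\varepsilon\in[\varepsilon_0/2,\varepsilon_0]$. Finally, $T\ln^2N\le T^2+\ln^4N$, which gives the bound $O(N_p)+T$ after $C$ is doubled.

*The case $q=1$.* Draw a box $z$ with probability $p_z$. The variable $\ln p_z$ lies in $[-\ln N,0]$ and has mean $-I_1$. For $\gamma>0$, Jensen's inequality and Hoeffding's lemma [22] give

$$-\gamma I_1\le\ln\sum_zp_z^{1+\gamma}\le-\gamma I_1+\frac{\gamma^2\ln^2N}{8}.$$

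With $\gamma=\delta/\ln^2N\le1$, this means $0\le I_1-I_{1+\gamma}\le\delta/8$ at every location. It therefore suffices to run the algorithm at order $1+\gamma$ with accuracy $\delta/2$.

Written in terms of $\eta$, the cost bounds above are uniform over orders in $(1,2]$. Here $\eta=\gamma\delta/28$, so Steps 2 and 3 cost at most $(n\ln N/\delta)^k$ with $k=O(n)$. Since $\ln N\le2kN^{1/(2k)}$, this is at most

$$(2kn/\delta)^k\sqrt N\le N+(2kn/\delta)^{2k}=N+(n/\delta)^{O(n)}.$$

This completes the proof of Theorem 1. ∎

The range of edges used in [1] spans eight octaves. For $q\ne1$, a curve with $\ell$ edges in that range therefore costs $O(N_p)+\ell\,T\ln^2N$ operations, minimization included. The cost stated in [1] is $O(N\log N+\ell N)$, without minimization.

Step 3 uses no randomness and applies to any weighted set. Run directly on the data, it gives a deterministic algorithm for $q\ne1$ with $O(N_p)+TN\ln N$ operations.

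## IV. Examples

All three examples are analytic, with $m=1$ and $\varepsilon=1$. The last two encode a choice of vertices in the coordinates of a point, as do the hardness proofs for the depth of boxes and orthants [23].

### A. A de Bruijn series

Take a binary sequence in which every word of length $n$ occurs exactly once. Replace its two symbols by $1-a$ and $2-b$, where $0<a<b<1$. In direction $k$ these two values have the same address exactly when $a\le s_k<b$. For every real $q$, therefore,

$$I_q(1,s)=\#\{k:s_k\notin[a,b)\}\,\ln2,\qquad\tilde I_q(1)=0.$$

Given any finite list of trial locations fixed in advance, choose $[a,b)$ to avoid all their coordinates. Every trial then gives $n\ln2$. In the worst case such a list does not improve on the bound (4) at all.

### B. A hard series for $q>0$

We prove Theorem 2(a). Denote the vertices by $(i,a)$, with $1\le i\le\nu$ and $0\le a<K$, and put $n=\nu$. A location $s$ selects the vertices $(i,\lfloor Ks_i\rfloor)$.

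For each pair of vertices $(i,a)$ and $(j,b)$ with $i<j$, form a cluster of four points. Their $i$-th and $j$-th coordinates are

$$1-\frac{a+e}K\qquad\text{and}\qquad1-\frac{b+e'}K,$$

and their other coordinates are zero. If the two vertices are not adjacent, $(e,e')$ runs over $\{0,1\}^2$. If they are adjacent, it takes each of the values $(0,0)$ and $(1,1)$ twice. Add $2,4,6,\dots$ to the first coordinates of successive clusters, so that different clusters never share a box.

To form the series, write out the points one after another, and follow the $l$-th point by the number $-l$. Then $N_p=4K^2\binom\nu2(\nu+1)\le2\nu^3K^2$. A delay vector that is not one of the points contains exactly one negative entry. The value and position of that entry identify the vector, so it is alone in its box at every location.

A cluster is cut in direction $i$ exactly when $(i,a)$ is selected, and likewise in direction $j$. For each $i<j$, and at every location, there are:

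- $(K-1)^2$ uncut clusters, each giving a box count of $4$;
- $2(K-1)$ clusters cut once, each giving the counts $2,2$;
- one cluster cut twice, giving $2,2$ if the selected vertices are adjacent and $1,1,1,1$ otherwise.

Hence $I_q(1,s)=\phi(V)$, where $V$ is the number of nonadjacent selected pairs and the function $\phi$ is known explicitly.

For $q\ne1$, the sum of the $q$-th powers of the counts is a known constant plus $2(2-2^q)V$, and it never exceeds $4^qN$. Thus $\phi$ is increasing, and

$$\phi(1)-\phi(0)\ge\frac{2(2-2^q)}{(1-q)\,4^qN}>0.$$

For $q=1$ each step of $\phi$ equals $4\ln2/N$.

A clique exists exactly when $\tilde I_q=\phi(0)$, and otherwise $\tilde I_q\ge\phi(1)$. An accuracy of one third of the stated gap distinguishes the two cases. ∎

### C. A hard series for $q\le0$

We prove Theorem 2(b). The series is built so that a clique allows almost all boxes to be emptied, while without a clique almost all are occupied at every location.

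*Patterns.* For each class $i$ take four digits $\xi_i^1,\dots,\xi_i^4\in\{0,\dots,K-1\}$. The superscript is the *type* of the digit. Consider the following patterns, each a conjunction of inequalities:

- $\xi_i^c\le a$ and $\xi_i^{c'}\ge a+1$, for every $i$, all $c\ne c'$ and $0\le a\le K-2$;
- $\xi_i^1\ge a$, $\xi_i^2\le a$, $\xi_j^3\ge b$ and $\xi_j^4\le b$, for every nonadjacent pair $(i,a),(j,b)$ with $i<j$.

There are $H\le12\nu K+\nu^2K^2$ patterns, and each involves at most one digit of each type. The patterns of the first kind are all avoided exactly when the four digits of every class agree. Hence all patterns can be avoided if and only if there is a clique.

*Directions.* Let $Q=2^r\ge8$ be a constant, to be fixed below. A *label* is a nonzero string of $r$ bits. Labels are added bitwise modulo 2, as are the parity checks of a Hamming code.

For every quadruple $\sigma=(\sigma_1,\dots,\sigma_4)$ of labels, take a separate copy of the $4\nu$ digits and of the patterns. Each digit gets its own direction $k$ and has the value $\lfloor Ks_k\rfloor$. Thus $n=4\nu(Q-1)^4$. A direction of type $c$ in copy $\sigma$ carries the label $\sigma_c$.

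For $z\in\mathbb Z^n$, let $\psi_c(z)$ be the sum of the labels of those directions $k$ of type $c$ for which $z_k$ is odd.

*Boxes.* Put $\Lambda=nQ$. Call $z\in\{1,\dots,\Lambda\}^n$ a *test box* if all four $\psi_c(z)$ are nonzero. Call every other box of $\{0,\dots,\Lambda+1\}^n$ a *sink*.

For $z$ uniform in $\{1,\dots,\Lambda\}^n$, the parities of the $z_k$ are independent and uniform. The four strings $\psi_c(z)$ are then independent and uniform as well. The fraction of test boxes among all $(\Lambda+2)^n$ boxes is therefore at least $(1-1/Q)^4(1-2/\Lambda)^n\ge1-6/Q$, so

$$\frac{\#\text{test boxes}}{\#\text{sinks}}\ge\frac{Q-6}6. \tag{17}$$

*Points.* For every sink $z$, take $H$ copies of the integer point $z$. Their address is $z$ at every location.

For every test box $z$, and every pattern of the copy $\sigma=(\psi_1(z),\dots,\psi_4(z))$, take one *pattern point*. Its $k$-th coordinate is:

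- $z_k-a/K$, if the pattern requires the digit of direction $k$ to be at least $a$;
- $z_k+1-(a+1)/K$, if it requires that digit to be at most $a$;
- $z_k$ otherwise.

If the pattern holds at $s$, this point has address $z$. If one of its inequalities fails, say in a direction of type $c$, the address differs from $z$ by $\pm1$ in that direction and in no other direction of type $c$. This adds $\sigma_c=\psi_c(z)$ to $\psi_c(z)$ and makes it zero. So a pattern point lies in its own test box if its pattern holds, and in a sink otherwise.

To form the series, write out all the points, each followed by a $0$. All entries lie in $[0,\Lambda+1]$. A delay vector that is not one of the points contains a $0$, and so always lies in a sink. The length of the series is at most $(n+1)H(\Lambda+2)^n\le g(\nu)K^2$.

*The gap.* If there is a clique, choose $s$ to encode it in every copy. Then only sinks are occupied, each by at least $H$ vectors. Since $q\le0$,

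$$F(s)\le(\#\text{sinks})\,(H/N)^q.$$

If there is no clique, then at every location some pattern holds in each copy. Every test box then contains between $1$ and $H$ vectors, so for all $s$

$$F(s)\ge(\#\text{test boxes})\,(H/N)^q.$$

By (17), the two resulting bounds on $\tilde I_q$ differ by at least $\ln[(Q-6)/6]/(1-q)$. This exceeds $2\delta$ for a large enough $Q$, depending only on $q$ and $\delta$. ∎

## V. Summary

For every $q>0$, the minimum of the generalized information over all grid locations can be found to any prescribed accuracy in time linear in the length of the series. The embedding dimension and the accuracy enter only through an additive term. The algorithm sorts the series once, draws a small weighted sample, and subdivides the set of locations to a depth that is bounded independently of the data.

Under the hypotheses of Sec. II B, the exponent of the additive term is optimal up to a constant factor for $q\ge1$. For $q\le0$, including the ordinary box count, even a fixed accuracy requires a power of $N$ that grows with $n$.

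The constant $C$ obtained from the proof is large, and the algorithm has not been tested numerically. Our bounds concern the given finite series and do not address its statistical error. We also leave open whether $n^{\ln n}$ in (6) can be replaced by $n$ when $0<q<1$, and whether an additive term $2^{O(n)}$ suffices when $\delta$ is held fixed.
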